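\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avg}[1]{\langle#1\rangle}

\title{Random Arrivals Yield Nearly Perfect Matchings in Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-regular bipartite graph always has a perfect matching, but a planner who must match the vertices of one side as they arrive cannot always find it. If the arrival order is adversarial, every online algorithm loses an $\Omega(1/\sqrt d)$ fraction of the market on some instance. If the order is random, the best known bound on the loss is the $O(1/\sqrt d)$ proved for \textsc{Ranking} in 2011. It has therefore remained open whether random order helps on regular graphs by more than a logarithmic factor.

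We show that it does, and we determine the correct exponent. Our main result is a polynomial-time algorithm that loses an $O(\log^3 d/d)$ fraction of any $d$-regular graph in random order, regardless of the size of the graph. Every algorithm loses an $\Omega(1/d)$ fraction. We also prove that the $1/\sqrt d$ bound is tight for \textsc{Ranking}, which is thus not optimal for regular graphs in random order.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

In many two-sided markets, one side is known in advance, while agents of the other side arrive one at a time and must be assigned on the spot. Karp, Vazirani and Vazirani~\cite{KVV} formalized this situation as online bipartite matching. They showed that their \textsc{Ranking} algorithm obtains a $1-1/e$ fraction of the optimum, and that this is best possible. The instances behind this bound combine an unbalanced graph with a hostile arrival order, and much subsequent work asks what can be gained when either feature is removed.

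The standard model of a balanced market is a $d$-regular graph. Here the optimum is a perfect matching, and we measure an algorithm by its \emph{loss}, the expected fraction of agents it leaves unmatched. For adversarial order, Cohen and Wajc~\cite{CW} gave an algorithm with loss $O(\sqrt{\log d/d})$ and proved that a loss of $\Omega(1/\sqrt d)$ is unavoidable. For uniformly random order, Karande, Mehta and Tripathi~\cite{KMT} had earlier shown that \textsc{Ranking} has loss $O(1/\sqrt d)$. To our knowledge this bound has not been improved.

The two results leave open whether $1/\sqrt d$ is the true order of the loss in both models. There is reason to suspect so: a group of $d$ agents experiences random fluctuations of size $\sqrt d$, and the same square root governs many other allocation problems with random arrivals. We prove that on regular graphs these fluctuations can be corrected almost entirely.

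\subsection{Our Contributions}

\noindent\textbf{1.~An algorithm with nearly linear decay of the loss.} We give a polynomial-time algorithm whose loss in random order is $O(\log^3 d/d)$ on every $d$-regular graph (Theorem~\ref{thm:main}). The bound does not depend on the number of vertices. Random order therefore improves the optimal loss quadratically, up to logarithmic factors.

\smallskip
\noindent\textbf{2.~A lower bound with the same exponent.} Every online algorithm has loss at least $1/(480d)$ in random order (Theorem~\ref{thm:lower}). Hence the optimal loss is $d^{-1+o(1)}$. A factor $O(\log^3 d)$ remains between the two bounds, and we do not close it.

\smallskip
\noindent\textbf{3.~Suboptimality of \textsc{Ranking}.} We exhibit $d$-regular graphs on which \textsc{Ranking} has loss $\Omega(1/\sqrt d)$ in random order (Theorem~\ref{thm:ranking}). The bound of~\cite{KMT} is thus tight, and our improvement cannot come from a better analysis of \textsc{Ranking}.

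\subsection{Organization of the Paper}

The rest of this section reviews earlier work and fixes notation. Section~\ref{sec:models} states all results. It introduces the model (Section~\ref{sec:model}), a fractional market that measures the imbalance of the current state (Section~\ref{sec:fractional}), and the algorithm with the lemmas that drive its analysis (Section~\ref{sec:algorithm}). Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:conclusions} lists open questions. The standard tools we use are stated in Appendix~\ref{app:background}, and one concentration argument is deferred to Appendix~\ref{app:missing}.

\subsection{Related Literature}

The closest works are~\cite{KMT} and~\cite{CW}. The former shows that \textsc{Ranking} has loss $O(1/\sqrt k)$ in random order on any graph with $k$ disjoint perfect matchings, which covers regular graphs. From the latter we take two devices: weighting an offline vertex by the inverse of its remaining degree, and giving up (``marking'') additional vertices when an arrival finds too much available weight. Bahmani and Kapralov~\cite{BK} obtained a loss of $O(1/\sqrt d)$ for i.i.d.\ arrivals from a regular type graph, a model in which the realized graph is not regular.

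On general graphs in random order, \textsc{Ranking} is $0.696$-competitive~\cite{MY} and at most $0.727$-competitive~\cite{KMT}. The best known guarantee is $0.698$~\cite{PT}, and no algorithm beats $1-e^{1-e}$~\cite{CGPV}. The latter value is attained when arrivals follow a known Poisson law~\cite{DFM}. Our results do not change these constants.

Learning dual prices from earlier arrivals goes back to Devanur and Hayes~\cite{DH}, and updating them in phases to Agrawal, Wang and Ye~\cite{AWY}. Guarantees in this line of work involve a square-root sampling error. We avoid it because regularity reveals the exact remaining degree of every offline vertex, so that only a small correction has to be learned. To analyze the learning step we use the stability argument for regularized empirical optimization~\cite{BE,SSSS}. Our bound on the rounding noise is a trace identity in the spirit of Foster's theorem on effective resistances~\cite{Foster}.

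\subsection{Notation}

Offline vertices are denoted by $u$, online vertices by $v$, and neighborhoods by $N(\cdot)$. We write $\norm{\cdot}$ for the Euclidean norm and $\norm{z}_M^2=z^\top Mz$. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants, which may change from line to line.

\section{Models and Results}\label{sec:models}

\subsection{A Regular Market with Random Arrivals}\label{sec:model}

\paragraph{Model description.} Let $G=(U,V,E)$ be a simple $d$-regular bipartite graph with $|U|=|V|=n$. The algorithm knows $U$ and $d$, but not the edges. The vertices of $V$ arrive in uniformly random order. On arrival, a vertex reveals its neighborhood and is either matched to an unmatched neighbor or left unmatched forever. \textsc{Ranking} gives the vertices of $U$ independent uniform ranks in $[0,1]$ and matches each arrival to its unmatched neighbor of smallest rank.

\paragraph{Main results.} Expectations are over the arrival order and the coins of the algorithm.

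\begin{theorem}\label{thm:main}
There is a randomized polynomial-time online algorithm that, for every $d\ge2$ and every $d$-regular graph, matches at least $\bigl(1-C\,\frac{\log^3 d}{d}\bigr)n$ vertices of $V$ in expectation.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $d\ge 2$ and let $n$ be a multiple of $6d$. For every online algorithm there is a $d$-regular graph on which it matches at most $\bigl(1-\frac1{480d}\bigr)n$ vertices of $V$ in expectation.
\end{theorem}

\begin{theorem}\label{thm:ranking}
There is $c>0$ such that, for every large enough $d$, \textsc{Ranking} matches at most $\bigl(1-c/\sqrt d\bigr)n$ vertices of $V$ in expectation on some $d$-regular graph.
\end{theorem}

\begin{corollary}
The optimal competitive ratio on $d$-regular graphs in random order is $1-d^{-1+o(1)}$. For every large enough $d$, it is not attained by \textsc{Ranking}.
\end{corollary}

\paragraph{The dynamics of the market.} Theorem~\ref{thm:main} is vacuous for bounded $d$, so in its proof we assume that $d$ exceeds a large absolute constant. Set
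\[
L=\lceil\ln d\rceil,\qquad \eta=\frac1{6L},\qquad r_*=\Bigl\lceil\frac{4n}{\eta^3d}\Bigr\rceil .
\]
In particular, $\eta$ is smaller than any absolute constant we need. We index time by the number $r$ of vertices yet to arrive, so that $r$ decreases from $n$. The algorithm stops at time $r_*$.

The \emph{state} at time $r$ consists of the set $R\subseteq V$ of these $r$ vertices and a set $S\subseteq U$ of \emph{active} offline vertices, all of which are unmatched. Let
\[
D=\frac{dr}{n},\qquad \gamma=\frac{1}{\eta^3D},\qquad R_u=N(u)\cap R,\qquad k_u=|R_u|,\qquad S_v=N(v)\cap S .
\]
For $r\ge r_*$ we have $D\ge4\eta^{-3}$ and $\gamma\le1/4$. The algorithm does not know $R_u$. It does know $k_u$, which is $d$ minus the number of neighbors of $u$ seen so far. It will maintain the invariant
\begin{equation}\label{eq:invariant}
D/2\le k_u\le 2D\qquad\text{for all }u\in S .
\end{equation}
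Sums $\sum_{uv}$ run over the edges between $S$ and $R$. We add a subscript $r$ to a quantity when the time needs to be specified.

\subsection{A Fractional Market Model}\label{sec:fractional}

\paragraph{Description.} Suppose that each active vertex splits one unit evenly among its remaining neighbors. Then $v\in R$ receives
\[
w_v=\sum_{u\in S_v}\frac1{k_u}.
\]
Initially $w_v=1$ for all $v$. Later, the deviations $1-w_v$ describe the imbalance created by past decisions. Some imbalances are easy to repair by shifting mass along the remaining edges, and others are not. The following potential tells them apart.

For $\varphi\in\bbR^R$, let $\bar\varphi_u$ and $\Var_u(\varphi)$ be the mean and the variance of $\varphi$ under the uniform distribution on $R_u$. Define the energy $\En$, the positive definite matrix $Q$ and the objective $J$ by
\[
\En(\varphi)=\sum_{u\in S}\Var_u(\varphi),\qquad
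\norm{\varphi}_Q^2=\En(\varphi)+\gamma\norm{\varphi}^2,\qquad
J(\varphi)=\sum_{v\in R}(1-w_v)\varphi_v-\tfrac12\norm{\varphi}_Q^2 .
\]
The \emph{potential} of the state is
\[
\Phi=\max\{J(\varphi):\varphi\in[-\eta,\eta]^R\}\ge0 .
\]
Let $\beta$ be the unique maximizer, and write $\Xi(\varphi)=\Phi-J(\varphi)$. The \emph{ideal price} of $u\in S$ is $\alpha_u=\bar\beta_u$. The repaired fractional assignment and its deficits are
\[
x_{vu}=\frac{1+\beta_v-\alpha_u}{k_u},\qquad s_v=1-\sum_{u\in S_v}x_{vu}.
\]
Note that $x_{vu}\ge0$ and $\sum_{v\in R_u}x_{vu}=1$.

\paragraph{Accuracy of prices.} The ideal prices depend on the future, so the algorithm uses an estimate $\hat\alpha\in[-\eta,\eta]^S$. What matters is the relative price of vertices that compete for the same arrival. For $a\in\bbR^S$, let $\avg{a}_v=w_v^{-1}\sum_{u\in S_v}a_u/k_u$, with $\avg{a}_v=0$ if $S_v=\emptyset$, and let
\[
\Dist(a)=\sum_{uv}\frac{(a_u-\avg{a}_v)^2}{k_u}=\min_{c\in\bbR^R}\sum_{uv}\frac{(a_u-c_v)^2}{k_u}.
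\]
Then $\sqrt{\Dist}$ is a seminorm. The \emph{price error} of the state is $\Delta=\Dist(\hat\alpha-\alpha)$.

To estimate $\alpha$, we write $\Phi$ as a maximum of a sum over $R$. For $a\in\bbR^S$ let
\begin{equation}\label{eq:h}
h_v(a)=\max_{|b|\le\eta}\Bigl\{(1-w_v)b-\frac12\sum_{u\in S_v}\frac{(b-a_u)^2}{k_u}-\frac\gamma2b^2\Bigr\}.
\end{equation}
A variance is the least mean squared distance to a constant. Hence $\Phi=\max_a\sum_{v\in R}h_v(a)$, and the maximum is attained at $\alpha$. The function $h_v$ can be computed as soon as $v$ has arrived.

\subsection{From Fractional to Integral}\label{sec:algorithm}

\paragraph{The algorithm.} Start with $S=U$ and $\hat\alpha=0$. When $v$ arrives at a time $r>r_*$, perform the following step. The numbers $k_u$ still count $v$.
\begin{enumerate}
\item Let $p_{vu}=(1+b-\hat\alpha_u)/k_u$ for $u\in S_v$, where $b\in[-5\eta,5\eta]$ is chosen so that $\sum_{u\in S_v}p_{vu}$ is as close to $1$ as possible.
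\item Draw a set $X\subseteq S_v$ with marginals $p_{vu}$ by dependent rounding (Fact~\ref{fact:rounding}). If $X\neq\emptyset$, match $v$ to one vertex of $X$. Remove all of $X$ from $S$.
\item Decrease $r$ by one, and \emph{retire} every vertex that now violates~\eqref{eq:invariant} by removing it from $S$.
\end{enumerate}
The last $r_*$ arrivals are left unmatched.

Prices are updated in phases. Let $r_0=n$ and $r_{j+1}=\lfloor(1-\eta)r_j\rfloor$. Phase $j$ consists of the steps with $r_{j+1}<r\le r_j$. Let $\Pi$ be the set of vertices arriving in phase $j$, and let $\sigma=|\Pi|/r_j$, so that $\eta\le\sigma\le2\eta$. Throughout phase $j+1$ the algorithm uses
\begin{equation}\label{eq:estimator}
\hat\alpha=\operatorname*{arg\,max}_{a\in[-\eta,\eta]^S}\Bigl\{\frac1\sigma\sum_{v\in\Pi}h_v(a)-\frac{\eta\gamma}2\norm{a}^2\Bigr\},
\end{equation}
where $S$, $\gamma$ and $h_v$ are those of time $r_j$. This is one convex quadratic program per phase.

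\paragraph{The key lemmas.} The first lemma says that one phase is enough to learn the ideal prices.

\begin{lemma}\label{lem:learning}
Condition on the state at time $r_j$, and let $\Dist$, $\alpha$ and $\Phi$ refer to that state. The vector in~\eqref{eq:estimator} satisfies $\E\,\Dist(\hat\alpha-\alpha)\le40\eta\Phi$.
\end{lemma}

The second lemma describes one step. Call $v\in R$ \emph{heavy} if $w_v>100$, and let $H$ be the number of heavy vertices. Let $J'$ and $\Phi'$ be the objective and the potential at time $r-1$, computed before the retirements of the step. We evaluate $J'$ on a vector in $\bbR^R$ by dropping the coordinate of the arriving vertex.

\begin{lemma}\label{lem:drift}
Condition on a state with $r>r_*$ and on any $\hat\alpha\in[-\eta,\eta]^S$. Then
\begin{align}
r\,\E[\Phi'-\Phi]&\le C\bigl((\eta+\sqrt\gamma)\Phi+\Delta+n/d+dH\bigr),\label{eq:drift-up}\\
r\,\E[J'(\varphi)-J(\varphi)]&\ge-C\bigl(\Phi+\Xi(\varphi)+\Delta+n/d\bigr)\qquad\text{for every }\varphi\in[-\eta,\eta]^R.\label{eq:drift-down}
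\end{align}
\end{lemma}

Retired and heavy vertices are rare.

\begin{lemma}\label{lem:rare}
The expected total number of retired vertices is at most $n/d^2$. Moreover, $\E H_r\le n/d^2$ for all $r\ge r_*$.
\end{lemma}

Together, these lemmas keep the potential small until the end.

\begin{lemma}\label{lem:potential}
For all $r\ge r_*$ we have $\E\Phi_r\le CLn/d$.
\end{lemma}

\subsection{Discussion of the Model}

The following example shows why prices are needed. Take two complete bipartite blocks of size about $d$, joined by $g$ online vertices that can go to either block. A perfect matching sends exactly the right number of them to each side. Unbiased random choices miss this number by about $\sqrt g$. \textsc{Ranking} can do even worse, because it sends the joining vertices wherever the ranks happen to be lower.

Prices allow later joining vertices to undo the errors of earlier ones. The noise created by the joining vertices and their capacity to repair it both grow with $g$. Lemma~\ref{lem:trace} below expresses this balance for an arbitrary graph. Random order is used twice: the next arrival is a uniform element of $R$, and each phase is a uniform sample of the future.

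\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The Fractional Market}

Fix a state and a vector $\hat\alpha\in[-\eta,\eta]^S$. For every $v\in R$, let $p_{vu}$ be the probabilities that the algorithm would use if $v$ arrived next. Set
\[
\hat s_v=1-\sum_{u\in S_v}p_{vu},\qquad \delta_v=s_v-\hat s_v,\qquad \nu=\nabla J(\beta)=s-\gamma\beta .
\]
Call $v$ \emph{tight} if $|\beta_v|=\eta$. By optimality of $\beta$, we have $\nu_v=0$ unless $v$ is tight, and $\nu_v\beta_v=\eta|\nu_v|$ for all $v$. Since $J$ is quadratic, it follows that
\begin{align}
\Phi&=\tfrac12\En(\beta)+\tfrac12\gamma\norm{\beta}^2+\eta\norm{\nu}_1,\label{eq:Phi}\\
s^\top\beta&=\gamma\norm{\beta}^2+\eta\norm{\nu}_1\le2\Phi,\label{eq:sbeta}\\
\Xi(\varphi)&\ge\tfrac12\norm{\varphi-\beta}_Q^2\qquad\text{for }\varphi\in[-\eta,\eta]^R.\label{eq:gap}
\end{align}
Also, $s_v\beta_v\ge0$ for every $v$.

\begin{lemma}\label{lem:rows}
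The following hold for every $v\in R$.
\begin{enumerate}
\item[(i)] If $\hat s_v\ne0$, then $v$ is tight, the numbers $\hat s_v,s_v,\beta_v$ have the same sign, and $|\hat s_v|\le|s_v|\le2|\nu_v|$.
\item[(ii)] If $w_v\notin[1/2,2]$, then $\hat s_v\neq0$ and $|\nu_v|\ge\max\{1,w_v\}/8$.
\item[(iii)] $\delta_v$ lies between $0$ and $s_v$, and $\delta_v^2\le8w_vs_v\beta_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\hat s_v>0$. Then we may take $b=5\eta$, so
\[
1>\sum_up_{vu}\ge(1+4\eta)w_v\ge(1+2\eta)w_v\ge\sum_ux_{vu}.
\]
Hence $s_v\ge\hat s_v$ and $s_v\ge1-\frac{1+2\eta}{1+4\eta}\ge\eta$. As $|\gamma\beta_v|\le\eta/4$, we get $\nu_v\ge s_v/2>0$, and therefore $\beta_v=\eta$.

If $\hat s_v<0$, then $b=-5\eta$ and $1<\sum_up_{vu}\le(1-4\eta)w_v\le(1-2\eta)w_v\le\sum_ux_{vu}$. Hence $s_v\le\hat s_v$ and $s_v\le-2\eta$, and we conclude in the same way.

(ii) The sum $\sum_up_{vu}$ lies between $(1-6\eta)w_v$ and $(1+6\eta)w_v$. So $\hat s_v\ge1/4$ if $w_v<1/2$, and $\hat s_v\le-w_v/4$ if $w_v>2$. Now apply (i).

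(iii) The first claim follows from (i). Since $k_u|p_{vu}-x_{vu}|\le8\eta$, we have $|\delta_v|\le8\eta w_v$. If $v$ is tight, this gives $\delta_v^2\le8\eta w_v|s_v|=8w_vs_v\beta_v$. Otherwise $\delta_v=s_v=\gamma\beta_v$ and $w_v\ge1/2$, so $\delta_v^2=\gamma s_v\beta_v\le8w_vs_v\beta_v$.
\end{proof}

Lemma~\ref{lem:rows} and~\eqref{eq:Phi} give $\sum_v|\hat s_v|\le2\norm{\nu}_1$ and $|S|=\sum_vw_v\le2r+8\norm{\nu}_1$, where $\norm{\nu}_1\le\Phi/\eta$. Using $D\ge4\eta^{-3}$, we obtain
\begin{equation}\label{eq:consequences}
\sum_{v\in R}|\hat s_v|\le\frac{2\Phi}{\eta},\qquad\qquad \frac{|S|}{D}\le\frac{2n}{d}+\eta\Phi .
\end{equation}

The next lemma bounds the total cost of rounding noise. Let $B_u\in\bbR^R$ be the uniform distribution on $R_u$. If $S_v\ne\emptyset$, let $\bar B_v=w_v^{-1}\sum_{u\in S_v}B_u/k_u$, and otherwise let $\bar B_v=0$.

\begin{lemma}\label{lem:trace}
$\displaystyle\sum_{uv}\frac1{k_u}\norm{B_u-\bar B_v}_{Q^{-1}}^2\le\frac{2n}{d}$.
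\end{lemma}

\begin{proof}
Let $P=\sum_{u\in S}B_uB_u^\top$, and let $W$ be the diagonal matrix with entries $w_v+\gamma$. Then $Q=W-P$, and column $v$ of $P$ equals $w_v\bar B_v$. Therefore
\[
\sum_{uv}\frac1{k_u}(B_u-\bar B_v)(B_u-\bar B_v)^\top=P-\sum_vw_v\bar B_v\bar B_v^\top\preceq P-PW^{-1}P=PW^{-1}Q .
\]
Multiplying by $Q^{-1}$ and taking traces bounds the sum in the lemma by $\tr(PW^{-1})$. By~\eqref{eq:invariant}, $P_{vv}=\sum_{u\in S_v}k_u^{-2}\le2w_v/D$. So $\tr(PW^{-1})\le2r/D=2n/d$.
\end{proof}

\subsection{Learning the Prices}

\begin{proof}[Proof of Lemma~\ref{lem:learning}]
All quantities refer to the state at time $r=r_j$. Given this state, $\Pi$ is a uniformly random subset of $R$ of size $\sigma r$. Let $\mu=\eta\gamma$ and $\Gamma(a)=\Phi-\sum_{v\in R}h_v(a)$.

Let $b_v(a)$ be the maximizer in~\eqref{eq:h}. The expression in braces there is jointly concave in $(a,b)$. So $h_v$ is concave, with $\partial h_v/\partial a_u=(b_v(a)-a_u)/k_u$ for $u\in S_v$. The sum of these expressions over $R$ is a concave quadratic, maximized at $(\alpha,\beta)$. Consequently,
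\[
\sum_{uv}\frac1{k_u}\bigl((b_v(a)-\beta_v)-(a_u-\alpha_u)\bigr)^2\le2\Gamma(a).
\]
This has two consequences:
\begin{equation}\label{eq:gradient}
\Dist(a-\alpha)\le2\Gamma(a),\qquad
\sum_{v\in R}\norm{\nabla h_v(a)}^2\le\frac2D\bigl(2\En(\beta)+4\Gamma(a)\bigr)\le\frac8D\bigl(\Phi+\Gamma(a)\bigr).
\end{equation}

We first bound the value of $\hat\alpha$ on the sample. By Jensen's inequality, Lemma~\ref{lem:rows}(ii) and~\eqref{eq:Phi},
\[
\norm{\alpha}^2\le\sum_vw_v\beta_v^2\le2\norm{\beta}^2+8\eta^2\norm{\nu}_1\le5\Phi/\gamma .
\]
Since $\alpha$ is feasible in~\eqref{eq:estimator} and does not depend on $\Pi$,
\begin{equation}\label{eq:insample}
\E\,\frac1\sigma\sum_{v\in\Pi}h_v(\hat\alpha)\ge\Phi-\frac\mu2\norm{\alpha}^2\ge\Phi-\frac52\eta\Phi .
\end{equation}

We next compare the sample with $R$. Choose $v\in\Pi$ and $v'\in R\setminus\Pi$ uniformly. Let $\hat\alpha'$ be the estimate obtained from $\Pi'=\Pi-v+v'$. The triples $(\Pi,v,v')$ and $(\Pi',v',v)$ have the same law, and hence so do
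\[
T=h_{v'}(\hat\alpha')-h_{v'}(\hat\alpha)\qquad\text{and}\qquad T'=h_v(\hat\alpha)-h_v(\hat\alpha').
\]
For the same reason $\E h_v(\hat\alpha)=\E h_{v'}(\hat\alpha')$, which yields
\begin{equation}\label{eq:swap}
\E\,\frac1\sigma\sum_{z\in\Pi}h_z(\hat\alpha)-\E\sum_{z\in R}h_z(\hat\alpha)=(1-\sigma)r\,\E T .
\end{equation}
The objectives in~\eqref{eq:estimator} for $\Pi$ and $\Pi'$ are both $\mu$-strongly concave. Adding their optimality inequalities gives $\sigma\mu\norm{\hat\alpha'-\hat\alpha}^2\le T+T'$. Concavity gives $T\le\norm{\nabla h_{v'}(\hat\alpha)}\,\norm{\hat\alpha'-\hat\alpha}$. By the Cauchy--Schwarz inequality,
\[
\E T\le\frac{2}{\sigma\mu}\,\E\norm{\nabla h_{v'}(\hat\alpha)}^2 .
\]
Now $\sigma\mu D\ge1/\eta$, so~\eqref{eq:gradient} bounds the right side of~\eqref{eq:swap} by $16\eta(\Phi+\E\Gamma(\hat\alpha))$. Together with~\eqref{eq:insample},
\[
\E\Gamma(\hat\alpha)\le\tfrac52\eta\Phi+16\eta\bigl(\Phi+\E\Gamma(\hat\alpha)\bigr).
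\]
Thus $\E\Gamma(\hat\alpha)\le20\eta\Phi$, and the first inequality in~\eqref{eq:gradient} completes the proof.
\end{proof}

\subsection{One Step of the Algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
We first follow the objective at a fixed vector, and then account for the movement of the maximizer.

\paragraph{Step 1: the change at a fixed vector.} Fix $\varphi\in[-\eta,\eta]^R$, and let $g_u=\bar\varphi_u+\frac12\Var_u(\varphi)$. Then
\[
J(\varphi)=\sum_{v\in R}\varphi_v-\sum_{u\in S}g_u-\frac\gamma2\norm{\varphi}^2,\qquad -\eta\le g_u\le\eta+\eta^2/2 .
\]
For $v\in R_u$, let $g_u^v$ be the same expression as $g_u$, computed on $R_u-v$. Writing $k=k_u$ and $y=\varphi_v-\bar\varphi_u$, a direct calculation gives
\[
g_u-g_u^v=\frac{y}{k-1}+\frac{ky^2}{2(k-1)^2}-\frac{\Var_u(\varphi)}{2(k-1)} .
\]
Each such difference is $O(1/k)$. Their sum over $v\in R_u$ equals $k\Var_u(\varphi)/(2(k-1)^2)$, which is also $O(1/k)$. Since $\sum_{v\in R_u}p_{vu}\le2$, we get $\sum_{v\in R_u}(1-p_{vu})(g_u-g_u^v)=O(1/D)$.

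The arriving vertex is uniform in $R$, and $\gamma$ becomes $\gamma r/(r-1)$. So the expectation of the term $\frac\gamma2\norm{\varphi}^2$ does not change. Using $\sum_{v\in R_u}x_{vu}=1$, we find
\begin{align}
r\,\E[J'(\varphi)-J(\varphi)]&=-\sum_v\varphi_v+\sum_{uv}\bigl(g_u-(1-p_{vu})g_u^v\bigr)\nonumber\\
&=-J(\varphi)-\frac\gamma2\norm{\varphi}^2+\sum_{uv}(p_{vu}-x_{vu})g_u+O(|S|/D).\label{eq:first-order}
\end{align}
Let $a=\hat\alpha-\alpha$. By the definitions of $p$, $x$ and $\delta$, we have $k_u(p_{vu}-x_{vu})=\delta_v/w_v-(a_u-\avg{a}_v)$. Hence
\[
\sum_{uv}(p_{vu}-x_{vu})g_u=\sum_v\delta_v\avg{g}_v-\sum_{uv}\frac{(a_u-\avg{a}_v)(g_u-\varphi_v)}{k_u}.
\]
Moreover,
\begin{equation}\label{eq:g-energy}
\sum_{uv}\frac{(g_u-\varphi_v)^2}{k_u}=\sum_u\Bigl(\Var_u(\varphi)+\tfrac14\Var_u(\varphi)^2\Bigr)\le2\En(\varphi).
\end{equation}
Therefore
\begin{equation}\label{eq:split}
\Bigl|\sum_{uv}(p_{vu}-x_{vu})g_u-\sum_v\delta_v\avg{g}_v\Bigr|\le\sqrt{2\Delta\En(\varphi)}\le\Delta+\tfrac12\En(\varphi).
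\end{equation}
We also note the following consequence of~\eqref{eq:g-energy} and Jensen's inequality:
\begin{equation}\label{eq:g-average}
\sum_{v:\,w_v\ge1/2}(\avg{g}_v-\varphi_v)^2\le4\En(\varphi).
\end{equation}

\paragraph{Step 2: the lower bound~\eqref{eq:drift-down}.} We have $J(\varphi)\le\Phi$. By~\eqref{eq:Phi} and~\eqref{eq:gap}, we also have $\norm{\varphi}_Q^2\le4\Phi+4\Xi(\varphi)$. By Lemma~\ref{lem:rows}, $|\delta_v|\le2|\nu_v|$ if $w_v<1/2$, and $|\delta_v|\le|\nu_v|+\gamma|\beta_v|$ in any case. Using $|g_u|\le2\eta$ and~\eqref{eq:g-average},
\[
\Bigl|\sum_v\delta_v\avg{g}_v\Bigr|\le4\eta\norm{\nu}_1+\gamma\norm{\beta}\Bigl(\norm{\varphi}+2\sqrt{\En(\varphi)}\Bigr)\le C\bigl(\Phi+\Xi(\varphi)\bigr).
\]
Now~\eqref{eq:drift-down} follows from~\eqref{eq:first-order}, \eqref{eq:split} and~\eqref{eq:consequences}.

\paragraph{Step 3: the change at the maximizer.} Take $\varphi=\beta$. If $v$ is tight, then $\delta_v$ lies between $0$ and $s_v$, and $s_v$ has the sign of $\beta_v=\pm\eta$. The bounds on $g_u$ then give $\delta_v\avg{g}_v\le(1+\eta)s_v\beta_v$. If $v$ is not tight, then $w_v\ge1/2$ and
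\[
\delta_v\avg{g}_v=s_v\beta_v+\gamma\beta_v(\avg{g}_v-\beta_v).
\]
By~\eqref{eq:g-average}, the last terms sum to at most $2\gamma\norm{\beta}\sqrt{\En(\beta)}\le2\sqrt\gamma\,\Phi$. With~\eqref{eq:sbeta}, we conclude that
\[
\sum_v\delta_v\avg{g}_v\le s^\top\beta+2(\eta+\sqrt\gamma)\Phi .
\]
By~\eqref{eq:Phi} and~\eqref{eq:sbeta}, $-\Phi-\frac\gamma2\norm{\beta}^2+s^\top\beta=-\frac12\En(\beta)$. This cancels the term $\frac12\En(\beta)$ in~\eqref{eq:split}. So~\eqref{eq:first-order} and~\eqref{eq:consequences} give
\begin{equation}\label{eq:at-beta}
r\,\E[J'(\beta)-\Phi]\le C\bigl((\eta+\sqrt\gamma)\Phi+\Delta+n/d\bigr).
\end{equation}

\paragraph{Step 4: the movement of the maximizer.} It remains to prove that
\begin{equation}\label{eq:second-order}
r\,\E[\Phi'-J'(\beta)]\le C\bigl(\eta\Phi+n/d+dH\bigr),
\end{equation}
since adding~\eqref{eq:at-beta} then gives~\eqref{eq:drift-up}.

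Fix the arrival $v$ and the set $X$, and let $X_u$ be the indicator of $u\in X$. On the coordinates $R-v$, let $\xi=\nabla J'(\beta)-\nabla J(\beta)$. Let $Q'$ be the matrix of $J'$. For feasible $\varphi$ we have $\nu_z(\varphi_z-\beta_z)\le0$ in every coordinate $z$. Hence
\begin{equation}\label{eq:reoptimize}
\Phi'-J'(\beta)\le\max_{\psi\in[-2\eta,2\eta]^{R-v}}\Bigl\{\xi^\top\psi-\tfrac12\norm{\psi}_{Q'}^2\Bigr\}.
\end{equation}
Let $x_u=(x_{zu})_{z\in R}$, which is the gradient of $g_u$ at $\beta$, and let $x_u^v$ be the gradient of $g_u^v$ at $\beta$. Both are probability vectors. On $R-v$,
\[
\xi=\sum_{u\in S_v}\bigl(X_ux_u^v-(x_u^v-x_u)\bigr)-\frac{\gamma}{r-1}\beta .
\]
In particular $\norm{\xi}_1\le Cd$. So each heavy $v$ contributes at most $Cd$ to the left side of~\eqref{eq:second-order}.

From now on let $w_v\le100$, so that $|X|\le C$. We first replace $Q'$ by $Q$. Extend $\psi\in\bbR^{R-v}$ by $\psi_v=0$. For $u\in X$ we have $\Var_u(\psi)\le\norm{\psi}^2/k_u$. For $u\in S_v\setminus X$, the variance of $\psi$ on $R_u$ exceeds its variance on $R_u-v$ by at most $\norm{\psi}^2/(k_u(k_u-1))$. Therefore
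\[
\norm{\psi}_Q^2\le\norm{\psi}_{Q'}^2+\frac CD\norm{\psi}^2\le2\norm{\psi}_{Q'}^2,
\]
where we used $\gamma D=\eta^{-3}\ge C$. It follows that the right side of~\eqref{eq:reoptimize} is at most $\norm{\tilde\xi}_{Q^{-1}}^2$, for any $\tilde\xi\in\bbR^R$ that agrees with $\xi$ on $R-v$.

To choose $\tilde\xi$, let $Y_u=x_u-B_u$. Then $\norm{B_u}^2=1/k_u$ and $\norm{Y_u}^2=\Var_u(\beta)/k_u$. Writing $k=k_u$, on $R-v$ we have
\[
x_u^v=\Bigl(\frac{k}{k-1}+\frac{k(\beta_v-\alpha_u)}{(k-1)^2}\Bigr)B_u+\frac k{k-1}Y_u .
\]
Hence, on these coordinates,
\[
x_u^v=B_u+Z_u,\qquad x_u^v-x_u=x_{vu}B_u+Z'_u/k,
\]
where $Z_u$ and $Z'_u$ both have the form $O(1/k)B_u+\frac k{k-1}Y_u$. Their squared norms are at most $C(D^{-3}+\Var_u(\beta)/D)$. We may thus take $\tilde\xi=\xi_1+\xi_2+\xi_3+\xi_4$, where
\begin{align*}
\xi_1&=\sum_{u\in S_v}(X_u-x_{vu})(B_u-\bar B_v),&
\xi_2&=\Bigl(|X|-\sum_{u\in S_v}x_{vu}\Bigr)\bar B_v,\\
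\xi_3&=\sum_{u\in S_v}\bigl(X_uZ_u-Z'_u/k_u\bigr),&
\xi_4&=-\frac{\gamma}{r-1}\beta .
\end{align*}

We bound $\sum_v\E\norm{\xi_i}_{Q^{-1}}^2$ for each $i$. The sums run over the vertices $v$ that are not heavy, and the expectation is over $X$. For $i\ge2$ we only use $Q^{-1}\preceq\gamma^{-1}I=\eta^3D\,I$.
\begin{itemize}
\item The coefficients in $\xi_1$ have total absolute value at most $C$, and $\E|X_u-x_{vu}|\le C/k_u$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:trace}, the sum is at most $Cn/d$.
\item The size $|X|$ is the floor or the ceiling of its mean $1-\hat s_v$, so its variance is at most $|\hat s_v|$. Also $\norm{\bar B_v}^2\le2/D$. The sum for $\xi_2$ is therefore at most $2\eta^3\sum_v(|\hat s_v|+\delta_v^2)$. This is at most $C\eta^2\Phi$ by Lemma~\ref{lem:rows}(iii), \eqref{eq:sbeta} and~\eqref{eq:consequences}.
\item The Cauchy--Schwarz inequality gives $\E\norm{\xi_3}^2\le C\sum_{u\in S_v}k_u^{-1}(D^{-3}+\Var_u(\beta)/D)$. The sum for $\xi_3$ is at most $C\eta^3(|S|/D^2+\En(\beta))$, which is at most $C(n/d+\eta\Phi)$.
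\item The sum for $\xi_4$ is at most $r\gamma\norm{\beta}^2/(r-1)^2$. This is at most $C\eta\Phi$, because $r\ge D\ge4\eta^{-3}$.
\end{itemize}
These four bounds prove~\eqref{eq:second-order}.
\end{proof}

\subsection{The Size of the Matching}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $\alpha^j$ and $\beta^j$ be the vectors $\alpha$ and $\beta$ at time $r_j$. For $r\le r_j$, let $\Xi_r^j=\Phi_r-J_r(\beta^j)$, where $\beta^j$ is restricted to the vertices that have not yet arrived. Note that $\Xi^j_{r_j}=0$. Initially $w_v=1$ for all $v$, so $\Phi_n=0$ and $\alpha^0=0$.

\paragraph{The price error.} Let $r>r_*$ belong to phase $j+1$, or let $j=0$ and $r$ belong to phase $0$. We claim that
\begin{equation}\label{eq:price-error}
\E\Delta_r\le C\bigl(\eta\,\E\Phi_{r_j}+\E\Xi_r^j\bigr).
\end{equation}
Let $\varphi$ be the restriction of $\beta^j$ to the set $R$ of time $r$, with means $\bar\varphi_u$ taken at time $r$. Write
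\[
\hat\alpha-\alpha=(\hat\alpha-\alpha^j)+(\alpha^j-\bar\varphi)+(\bar\varphi-\alpha).
\]
We bound the three parts separately.

Every edge between $S$ and $R$ at time $r$ was also present at time $r_j$. By~\eqref{eq:invariant} and $r\ge r_j/2$, its weight $1/k_u$ has grown by a factor of at most $8$. So $\Dist_r(\hat\alpha-\alpha^j)\le8\Dist_{r_j}(\hat\alpha-\alpha^j)$ on every outcome. Lemma~\ref{lem:learning} bounds the expectation of the right side by $320\eta\,\E\Phi_{r_j}$. In phase $0$ this part is zero.

Next, $\Dist_r(\alpha^j-\bar\varphi)\le\sum_{u\in S}(\alpha^j_u-\bar\varphi_u)^2$, where every $u$ in the sum has $k_u\ge D_r/2$. Condition on the state at time $r_j$ and on the value of $k_u$ at time $r$. Then $\bar\varphi_u$ is the mean of a uniform sample of size $k_u$, drawn without replacement from a population with mean $\alpha_u^j$. Its variance is at most the population variance divided by $k_u$. So this part has expectation at most $2\,\E\,\En_{r_j}(\beta^j)/D_r\le\eta\,\E\Phi_{r_j}$.

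Finally, taking $c=\varphi-\beta$ in the definition of $\Dist$ gives $\Dist_r(\bar\varphi-\alpha)\le\En_r(\varphi-\beta)\le2\Xi_r^j$, by~\eqref{eq:gap}. This proves~\eqref{eq:price-error}.

\paragraph{The recursion.} Let $z_r$ be the expected number of vertices retired in step $r$. By Lemma~\ref{lem:rare}, $\sum_rz_r\le n/d^2$. Retiring $u$ changes the objective at any feasible vector by $|g_u|\le1$. The vector $\beta^j$ is determined by the state at time $r_j$, so it is a valid choice of $\varphi$ in~\eqref{eq:drift-down} at all later steps. Lemmas~\ref{lem:drift} and~\ref{lem:rare} therefore give, for $r>r_*$,
\begin{align}
\E\Phi_{r-1}-\E\Phi_r&\le\frac Cr\Bigl((\eta+\sqrt{\gamma_r})\,\E\Phi_r+\E\Delta_r+\frac nd\Bigr)+z_r,\label{eq:rec-Phi}\\
\E\Xi^j_{r-1}-\E\Xi^j_r&\le\frac Cr\Bigl(\E\Phi_r+\E\Xi_r^j+\E\Delta_r+\frac nd\Bigr)+2z_r\qquad(r\le r_j).\label{eq:rec-Xi}
\end{align}
For a time $t$, define
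\[
F_t=\max_{r\ge t}\E\Phi_r,\qquad K_t=\max_{r\ge t}\E\Delta_r,\qquad M_t=\max\{\E\Xi_r^j:\ j\ge0,\ r\ge t,\ r_{j+2}<r\le r_j\}.
\]
Let $t>r_*$. The sum of $1/r$ over two consecutive phases is at most $5\eta$. Summing~\eqref{eq:rec-Xi} from time $r_j$ onward, and using~\eqref{eq:price-error}, we get
\[
M_t\le C\eta\Bigl(F_t+M_t+K_t+\frac nd\Bigr)+\frac{2n}{d^2},\qquad K_t\le C(\eta F_t+M_t).
\]
As $\eta$ is small and $1/d\le\eta$, these inequalities imply $K_t\le C\eta(F_t+n/d)$. Substituting into~\eqref{eq:rec-Phi},
\[
F_{r-1}\le\Bigl(1+\frac{C(\eta+\sqrt{\gamma_r})}{r}\Bigr)F_r+\frac{Cn}{dr}+z_r .
\]
We have $\sum_{r_*<r\le n}1/r\le L$. Since $\gamma_r=\gamma_{r_*}r_*/r$, we also have $\sum_{r>r_*}\sqrt{\gamma_r}/r\le2\sqrt{\gamma_{r_*}}\le1$. The product of the factors multiplying $F_r$ is thus at most an absolute constant. Since $F_n=0$, we conclude that $F_{r_*}\le CLn/d$.
\end{proof}

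\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex $v$ arriving at time $r>r_*$ stays unmatched exactly when $X=\emptyset$, which has probability $\max\{\hat s_v,0\}$. By~\eqref{eq:consequences} and Lemma~\ref{lem:potential}, the expected number of unmatched online vertices is at most
\[
r_*+\sum_{r_*<r\le n}\frac{2\,\E\Phi_r}{\eta r}\le r_*+\frac{CL^2n}{\eta d}\le\frac{CL^3n}{d}.\qedhere
\]
\end{proof}

\subsection{Limits for All Algorithms and for \textsc{Ranking}}

In both constructions, a \emph{block} is a set of $d$ offline vertices. An online vertex is \emph{private} to a block if its neighborhood is exactly that block.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We describe a random graph with $6d$ vertices per side. There are three pairs of blocks $(A_i,A_i')$, and each block has $d-1$ private vertices. For each $i$, one \emph{bridge} is adjacent to a fixed set of $\lceil d/2\rceil$ vertices of $A_i$ and $\lfloor d/2\rfloor$ vertices of $A_i'$. This leaves $3d$ offline vertices that need one more edge.

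Choose one block from each pair, uniformly and independently. Let $T$ be their union and $T'$ the union of the other three blocks. Each of $T$ and $T'$ contains at least $3\lfloor d/2\rfloor\ge d$ of the vertices that need an edge. Add three \emph{hidden} online vertices. The first is adjacent to $d$ such vertices in $T$, the second to $d$ such vertices in $T'$, and the third to the remaining $d$. The graph is $d$-regular.

With probability $1/20$, all bridges arrive before all hidden vertices. Given this event, the decisions on the bridges are independent of $T$. If a bridge is left unmatched, one vertex is lost. Otherwise, with probability $1/4$ the three bridges are all matched into $T$ or all matched into $T'$. That set of $3d$ vertices would have to serve three bridges, $3(d-1)$ private vertices and one hidden vertex, so again one vertex is lost. The expected number of unmatched online vertices is thus at least $1/80$.

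The same argument applies to each component of a disjoint union of $n/(6d)$ independent copies. By averaging, some fixed outcome of the construction has the claimed loss.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
Let $g=\lfloor\sqrt d\rfloor$. Take two blocks $A$ and $A'$, each with $d-g$ private vertices. Split the blocks as $A=A_1\cup A_2$ and $A'=A_1'\cup A_2'$, with $|A_1|=|A_2'|=\lceil d/2\rceil$. For $i=1,2$, add $g$ bridges with neighborhood $A_i\cup A_i'$. The graph is $d$-regular, with $n=2d$.

Give the online vertices independent uniform arrival times in $[0,1]$. Let $m(t)$ and $m'(t)$ count the private vertices of $A$ and $A'$ that have arrived by time $t$. Let $\rho_j$ and $\rho_j'$ be the $j$-th smallest ranks in $A$ and $A'$. Consider three events.
\begin{enumerate}
\item[(a)] $\rho_{m(t)+10g}<\rho'_{m'(t)}$ for all $t\in[0.1,0.9]$.
\item[(b)] Any $8g$ vertices of $A$ that are consecutive in rank include more than $2g$ vertices of each of $A_1$ and $A_2$.
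\item[(c)] At least $3g/2$ bridges arrive during $[0.1,0.9]$.
\end{enumerate}
Events (b) and (c) have probability $1-o(1)$ as $d\to\infty$, by Fact~\ref{fact:chernoff} and a union bound.

For (a), apply Fact~\ref{fact:bridge} to the two families of ranks and the two families of private arrival times. On $[0.1,0.9]$, the process $\sqrt d\,(\rho'_{m'(t)}-\rho_{m(t)+10g})$ converges weakly to a signed sum of four independent Brownian bridges, minus $10$. This limit has the law of $2\mathcal W-10$ for a Brownian bridge $\mathcal W$. It is positive on the whole interval with some probability $q>0$. So (a) has probability at least $q-o(1)$.

Suppose that all three events hold, and let a bridge arrive at a time $t\in[0.1,0.9]$. A private vertex always takes the lowest unmatched vertex of its block. Hence the $m'(t)$ lowest vertices of $A'$ are already matched. In $A$, private vertices have only taken vertices among the lowest $m(t)+2g$. So at most $2g$ of the next $8g$ vertices are matched, and by (b) the bridge has an unmatched neighbor among them. By (a), this neighbor has smaller rank than every unmatched vertex of $A'$. The bridge is therefore matched into $A$.

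By (c), at least $3g/2$ bridges are matched into $A$. At least $g/2$ of its $d-g$ private vertices then stay unmatched. The loss is at least $(q-o(1))g/(4d)=\Omega(1/\sqrt d)$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

On $d$-regular graphs, the optimal loss decays like $d^{-1/2}$ under adversarial arrivals and like $d^{-1}$ under random arrivals, up to logarithmic factors. The faster rate is achieved by learning prices that correct earlier rounding errors, and \textsc{Ranking} does not achieve it.

Two questions remain. The first is whether the factor $\log^3d$ can be removed; we expect the optimal loss to be $\Theta(1/d)$. The second is whether an algorithm that learns from past arrivals also has a better worst-case ratio than \textsc{Ranking} on general graphs, where remaining degrees are unknown.

\appendix

\section{Background on Rounding and Stochastic Processes}\label{app:background}

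\begin{fact}[Dependent rounding~\cite{Srinivasan,GKPS}]\label{fact:rounding}
Given a finite set $I$ and $p\in[0,1]^I$, one can sample $X\subseteq I$ in polynomial time such that:
\begin{enumerate}
\item[(i)] $\Prob(u\in X)=p_u$ for all $u\in I$;
\item[(ii)] $|X|$ is always the floor or the ceiling of $\sum_up_u$;
\item[(iii)] $\Prob(X\cap T=\emptyset)\le\prod_{u\in T}(1-p_u)$ for all $T\subseteq I$.
\end{enumerate}
\end{fact}

\begin{fact}[Chernoff bounds~\cite{Hoeffding}]\label{fact:chernoff}
Let $Z$ be binomial or hypergeometric with mean $m$, and let $0<\varepsilon\le1$. Then $\Prob(|Z-m|\ge\varepsilon m)\le2e^{-\varepsilon^2m/3}$. The proof bounds exponential moments of $Z$. By Doob's maximal inequality, the same bound therefore holds for the largest deviation from $m$ of any martingale with final value $Z$.
\end{fact}

\begin{fact}[Empirical and quantile processes~\cite{SW}]\label{fact:bridge}
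Let $G_m$ be the empirical distribution function of $m$ independent uniform variables on $[0,1]$. Each of the processes $\sqrt m\,(G_m(t)-t)$ and $\sqrt m\,(G_m^{-1}(t)-t)$ converges weakly, in the uniform norm, to a Brownian bridge. A Brownian bridge exceeds any fixed level throughout $[0.1,0.9]$ with positive probability.
\end{fact}

\section{Missing Proofs}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Fix $u\in U$. As $r$ decreases, $k_u/r$ is a martingale. At time $r_*$, the variable $k_u$ is hypergeometric with mean $D_{r_*}\ge4\eta^{-3}$. By Fact~\ref{fact:chernoff}, the probability that $|k_u/D_r-1|\ge1/2$ at some time $r\ge r_*$ is at most $2e^{-\eta^{-3}/3}\le d^{-2}$. This proves the first claim.

For the second claim, condition on the entire arrival order and fix $r\ge r_*$. Let $T\subseteq U$ be a set of vertices that satisfy the bounds in~\eqref{eq:invariant} at time $r$. Whenever a neighbor of an active vertex $u$ arrives while $u$ has $k$ remaining neighbors, $u$ is removed with probability at least $(1-6\eta)/k$, whatever the prices are. Applying Fact~\ref{fact:rounding}(iii) at each step gives
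\[
\Prob(T\subseteq S)\le\prod_{u\in T}\exp\Bigl(-(1-6\eta)\sum_{k=k_u+1}^d\frac1k\Bigr)\le\prod_{u\in T}\Bigl(\frac{k_u+1}{d+1}\Bigr)^{1-6\eta}\le\Bigl(\frac{9D}{d}\Bigr)^{|T|}.
\]
The last inequality uses $k_u+1\le3D$ and $d^{6\eta}\le e$. If some vertex of $T$ violates the bounds in~\eqref{eq:invariant}, the probability is zero.

A heavy vertex $v$ has at least $\ell=\lceil50D\rceil$ active neighbors. By a union bound, this has probability at most
\[
\binom d\ell\Bigl(\frac{9D}{d}\Bigr)^\ell\le\Bigl(\frac{9eD}{\ell}\Bigr)^\ell\le2^{-50D}\le d^{-2}.
\]
Summing over $v\in R$ gives $\E H_r\le n/d^2$.
\end{proof}

\end{document}
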